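\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newcommand\BBP{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\R{{\mathbb R}}
\newcommand\ii{{\rm i}}
\newcommand\ee{{\rm e}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Comment}{Comment}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Exact rates in the central limit theorem for the left random walk on $GL_d(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_n=\varepsilon_n\cdots\varepsilon_1$ be a product of iid random matrices in $GL_d(\R)$, with a strongly irreducible and proximal law. Assume that $\log\|\varepsilon_1\|$ has a moment of order $2$ and $\log\|\varepsilon_1^{-1}\|$ a moment of order $3/2$. We prove that, up to an error $o(n^{-1/2})$ in Kolmogorov distance, the logarithms of the norm, of the coefficients and of the spectral radius of $A_n$ are distributed as shifted sums of iid real random variables. This gives the exact rate in the central limit theorem, necessary and sufficient conditions for the Berry-Esseen bound, and the local limit theorem. It also gives the Edgeworth expansion as soon as $\log\|\varepsilon_1\|$ has a third moment. The exponent $3/2$ cannot be lowered. For the norms and the spectral radius, the exact rate is also obtained without proximality.
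\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on $G=GL_d(\R)$, $d\ge2$, let $(\varepsilon_n)_{n\ge1}$ be iid with law $\mu$, and put $A_n=\varepsilon_n\cdots\varepsilon_1$. Vectors carry the euclidean norm and matrices the operator norm. With $N(g)=\max(\|g\|,\|g^{-1}\|)$, the measure $\mu$ is said to have a moment of order $q$ when $\log N\in{\mathbb L}^q(\mu)$. Under a moment of order $1$, $n^{-1}\log\|A_n\|$ tends almost surely to the Lyapunov exponent $\lambda_\mu=\lim n^{-1}\E\log\|A_n\|$ (see \cite{FK}).

Denote by $\Gamma_\mu$ the closed semigroup generated by the support of $\mu$. The measure $\mu$ is strongly irreducible if $\Gamma_\mu$ preserves no finite union of proper non-zero subspaces. It is proximal if some element of $\Gamma_\mu$ has a simple eigenvalue strictly larger in modulus than all the others. Under these two assumptions, we study the fluctuations of
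\begin{equation}\label{four}
\log\|A_nx\|\,,\qquad \log\|A_n\|\,,\qquad \log|\langle A_nx,y\rangle|\,,\qquad \log\rho(A_n)\,,
\end{equation}
where $x,y$ are unit vectors and $\rho$ is the spectral radius. Benoist and Quint \cite{BQ} proved the central limit theorem for the first two under a moment of order $2$. P\'eneau \cite{Pe26} showed that, for $\log\|A_n\|$, a moment of order $1$ is enough provided that $\log\|\varepsilon_1\|$ is square integrable. We first recall what is known about the rate of convergence.

Suppose that $\mu$ has an exponential moment, so that the transfer operators have a spectral gap on H\"older spaces. The rate $n^{-1/2}$ is then due to Le Page \cite{LP} for $\log\|A_nx\|$, and to Dinh, Kaufmann and Wu \cite{DKW2} for the coefficients. Both papers also contain a local limit theorem. Edgeworth expansions are given in \cite{FP,XGL1}, and the rate $n^{-1/2}\log n$ for the spectral radius in \cite{XGL2}. Grama, Quint and Xiao \cite{GQX} recently proved the local limit theorem for $\log\|A_n\|$ without proximality.

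Suppose now that $\mu$ only has a moment of order $q$. Improving on \cite{CDJ} and \cite{Ji}, Cuny, Dedecker, Merlev\`ede and Peligrad \cite{CDMP} obtained, for the first two quantities in \eqref{four}, the rate $((\log n)/n)^{q/2-1}$ if $q\in]2,3]$ and the rate $n^{-1/2}$ if $q=4$. They asked whether $q=3$ suffices for the latter. Cai, Shao, Xiao and Zhang \cite{CSXZ} have just answered this question: by Stein's method, they get the rate $n^{1-q/2}$ for these two quantities and every $q\in]2,3]$. For the coefficients and the spectral radius, the best rate we know of when $q\ge3$ is $n^{-(q-1)/2q}$ (see \cite{CDMP0} and \cite[Remark 2.2]{CDMP}). The group $SL_2({\mathbb C})$ is an exception. There, Dinh, Kaufmann and Wu \cite{DKW1} found a spectral gap on a Sobolev space, which gives the local limit theorem for $q=2$, and the rate $n^{-1/2}$ for $\log\|A_nx\|$ and the coefficients for $q=3$.

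\smallskip

In this paper we set $\xi=\log\|\varepsilon_1\|$ and we only assume that
\begin{equation}\label{H}
\E(\xi^2)<\infty\qquad\text{and}\qquad \E\big((\log N(\varepsilon_1))^{3/2}\big)<\infty\,.
\end{equation}
This is weaker than a moment of order $2$. Our main result is that each quantity in \eqref{four} has, up to a constant shift and an error $o(n^{-1/2})$, the distribution function of a sum of $n$ independent copies of a bounded perturbation of $\xi$. For all four quantities, and in every dimension, it follows that:
\begin{itemize}
\item The rate in the central limit theorem is determined, up to $n^{-1/2}$, by the truncated moments of $\xi$. It is $O(n^{1-q/2})$ if $\E|\xi|^q<\infty$ with $q\in]2,3]$. On $SL_d(\R)$, a moment of order $3$ is necessary and sufficient for the rate $n^{-1/2}$.
\item The local limit theorem holds under \eqref{H} alone.
\item The first order Edgeworth expansion holds if moreover $\E|\xi|^3<\infty$.
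\end{itemize}
Except for the coefficients, the first item remains true without proximality.

The proof goes back to the perturbation method of Nagaev and Guivarc'h, on a new function space. It rests on the fact that $A_n$ contracts cross-ratios exponentially fast, outside an event of exponentially small probability, with no moment assumption (Lemma \ref{cross}). Exponential estimates without moments were obtained by Gou\"ezel \cite{Go} in hyperbolic spaces and by P\'eneau \cite{Pe24} for matrices, using pivotal times. We borrow from them the idea of aligning blocks which are almost of rank one, but we replace pivotal times by a counting argument. Two further facts that we use, and prove again, are due to P\'eneau: the regularity of the invariant measure \cite{Pe24}, and the doubling of moments for the defect of additivity of $\log\|\cdot\|$ \cite{Pe26}.

\smallskip

The results are stated in Section \ref{results} and proved in Section \ref{proofs}. The lemmas on which the proofs rely are gathered in Section \ref{TL}.

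We write $a\ll b$ or $a=O(b)$ if $|a|\le Cb$, where $C$ depends only on $\mu$ and on the parameter $K$ introduced below, and $a\asymp b$ if $a\ll b\ll a$. The standard normal distribution function and density are $\Phi$ and $\varphi$, and $\log0=-\infty$.

\section{Berry-Esseen bounds and their refinements}\label{results}

Let $X$ be the projective space of $\R^d$, and let $\bar x\in X$ be the direction of $x\ne0$. If $\mu$ is strongly irreducible and proximal, so is the law $\mu^*$ of $\varepsilon_1^\top$. Each of them has a unique invariant probability measure on $X$, denoted by $\nu$ and $\nu^*$ respectively. Let $U,V$ be independent random unit vectors whose directions have laws $\nu$ and $\nu^*$.

The quantities \eqref{four} can be treated together. For $K\ge1$, let ${\mathcal F}_K$ be the set of functions $F$ from $d\times d$ matrices to $[0,\infty[$ such that:
\begin{itemize}
\item[(F1)] $F(ag)=|a|F(g)$ for every real $a$;
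\item[(F2)] $|F(g)-F(g')|\le K\|g-g'\|^{1/K}$ whenever $\|g\|,\|g'\|\le2$;
\item[(F3)] for some matrix $M$ of norm $1$, $F(uv^\top)\ge K^{-1}|\langle Mu,v\rangle|^K$ for all unit vectors $u,v$.
\end{itemize}
For some $K$ depending only on $d$, this class contains $\|gx\|$ and $|\langle gx,y\rangle|$ (take $M=xy^\top$), as well as $\|g\|$, $\rho(g)$ and $|{\rm tr}\,g|$ (take $M={\rm Id}$). For $\rho$, condition (F2) is the classical $1/d$-H\"older continuity of the spectrum \cite[Theorem VIII.1.1]{Bh}. Set
\[
b_F=\E\log F(UV^\top)-\E\log|\langle U,V\rangle|\,.
\]
We shall see that $b_F$ is finite and bounded on ${\mathcal F}_K$. Note that $b_\rho=0$.

\begin{Theorem}\label{main}
Let $\mu$ be strongly irreducible and proximal, and assume \eqref{H}. On an enlarged probability space, there exists a real random variable $\zeta$ with a bounded density, mean $\lambda_\mu$ and variance $s^2>0$, such that $\zeta-\xi$ is bounded and the following holds. If $Z_n$ is the sum of $n$ independent copies of $\zeta$, then, for every $K\ge1$,
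\[
\sup_{F\in{\mathcal F}_K}\ \sup_{y\in\R}\big|\BBP(\log F(A_n)\le y)-\BBP(Z_n+b_F\le y)\big|=o(n^{-1/2})\,.
\]
\end{Theorem}

Proximality can be dropped at the price of an error $O(n^{-1/2})$.

\begin{Theorem}\label{nonprox}
Let $\mu$ be strongly irreducible, with $\|g\|\,\|g^{-1}\|$ unbounded on $\Gamma_\mu$, and assume \eqref{H}. There exists $\zeta$ with a bounded density, mean $\lambda_\mu$ and variance $s^2>0$, such that $\zeta-\xi$ is bounded and
\[
\sup_{y\in\R}\big|\BBP(\log F(A_n)\le y)-\BBP(Z_n\le y)\big|\ll n^{-1/2}
\]
for $F(g)=\|g\|$, for $F(g)=\rho(g)$, and for $F(g)=\|gx\|$ uniformly in the unit vector $x$.
\end{Theorem}

In the excluded case, these three quantities are within a bounded distance of the iid sum $d^{-1}\sum_{k\le n}\log|\det\varepsilon_k|$. Define now
\[
\Delta_n(F)=\sup_{y\in\R}\big|\BBP\big(\log F(A_n)-n\lambda_\mu\le y\sqrt n\big)-\Phi(y/s)\big|
\]
and, for a square integrable random variable $Y$,
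\[
\delta_n(Y)=\E\min(Y^2,Y^4/n)+n^{-1/2}\big|\E\big(Y^3{\bf 1}_{|Y|\le\sqrt n}\big)\big|\,.
\]

\begin{Corollary}\label{rates}
Let $\mu$ and $F$ be as in Theorem \ref{main} or as in Theorem \ref{nonprox}. Then, uniformly in $F$,
\begin{equation}\label{exact}
\Delta_n(F)+n^{-1/2}\asymp\delta_n(\xi)+n^{-1/2}\,.
\end{equation}
In particular:
\begin{itemize}
\item[(i)] For $q\in]2,3[$, $\Delta_n(F)\ll n^{1-q/2}$ if and only if $\sup_{t>0}t^q\,\BBP(|\xi|>t)<\infty$.
\item[(ii)] $\Delta_n(F)\ll n^{-1/2}$ if and only if both $t^3\,\BBP(|\xi|>t)$ and $\E(\xi^3{\bf 1}_{|\xi|\le t})$ are bounded in $t>0$. This is the case if $\E|\xi|^3<\infty$.
\item[(iii)] If $\mu$ is carried by $SL_d(\R)$, then $\Delta_n(F)\ll n^{-1/2}$ if and only if $\mu$ has a moment of order $3$.
\end{itemize}
\end{Corollary}

Items (i) and (ii) are the analogues of Ibragimov's criteria \cite{Ib} for iid sums. The next corollary uses the full precision of Theorem \ref{main}.

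\begin{Corollary}\label{edge}
Under the assumptions of Theorem \ref{main}, the following hold uniformly in $F\in{\mathcal F}_K$ and $y\in\R$.
\begin{itemize}
\item[(i)] For every $a>0$,
\[
s\sqrt n\,\BBP\big(y<\log F(A_n)-n\lambda_\mu\le y+a\big)=a\,\varphi\big(y/(s\sqrt n)\big)+o(1)\,.
\]
\item[(ii)] If $\E|\xi|^3<\infty$ and $m_3=\E(\zeta-\lambda_\mu)^3$, then
\[
\BBP\Big(\frac{\log F(A_n)-n\lambda_\mu}{s\sqrt n}\le y\Big)=\Phi(y)+\frac{\varphi(y)}{\sqrt n}\Big(\frac{m_3}{6s^3}(1-y^2)-\frac{b_F}{s}\Big)+o(n^{-1/2})\,.
\]
\end{itemize}
\end{Corollary}

Finally, the exponent $3/2$ in \eqref{H} is the best possible, even when $\xi=0$.

\begin{Proposition}\label{sharp}
For every $p<3/2$, there is a strongly irreducible and proximal measure $\mu$ on $GL_2(\R)$, with moments of orders $1$ and $p$ and with $\xi=0$, such that the bound $\Delta_n(\|\cdot\|)\ll n^{-1/2}$ fails for every choice of $s>0$.
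\end{Proposition}

\begin{Remark}
By integrating in $x$, one sees that \eqref{exact} also holds for $\log\|A_nx\|$ when $x$ is random and independent of $(\varepsilon_n)$. This covers the stationary walk considered in \cite{Ji,CDMP,CSXZ}.
\end{Remark}

\begin{Remark}
Without proximality, we do not treat the coefficients, and we do not claim Corollary \ref{edge}. In particular, the local limit theorem of \cite{GQX} is not contained in our results.
\end{Remark}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

\noindent{\it Step 0. Notations and preliminaries.} Multiplying the matrices by $\ee^{-\lambda_\mu}$, we may assume that $\lambda_\mu=0$. Let $L(g)=1+\log N(g)$, and let $\sigma(g,\bar x)=\log(\|gx\|/\|x\|)$ be the norm cocycle. Let $U_0$ be a copy of $U$, with $U_0$, $U$, $V$ and $(\varepsilon_n)$ independent. Put
\[
W_k=A_k\bar U_0\,,\qquad X_k=\sigma(\varepsilon_k,W_{k-1})\,,\qquad S_n=\sum_{k=1}^nX_k=\log\|A_nU_0\|\,.
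\]
The sequence $(X_k)$ is stationary. For a non-zero matrix $g$, the singular value decomposition gives unit vectors $u_g,v_g$ such that
\begin{equation}\label{svd}
g=\|g\|(u_gv_g^\top+E_g)\,,\qquad \|gx\|\ge\|g\|\,|\langle v_g,x\rangle|\,,
\end{equation}
where $\|E_g\|$ is the ratio of the second singular value to the first. The function $D(g,\bar x)=\log\|g\|-\sigma(g,\bar x)$ takes values in $[0,2L(g)]$. By \eqref{svd} and Lemma \ref{reg},
\begin{equation}\label{D}
\sup_{g\in G}\int_XD(g,\bar x)^{3/2}\,d\nu(\bar x)<\infty\,.
\end{equation}
Let $D_k=D(\varepsilon_k,W_{k-1})$. Conditioning on $\varepsilon_1$, we deduce from \eqref{H} and \eqref{D} that
\begin{equation}\label{D3}
\E(\xi^2D_1)<\infty\qquad\text{and}\qquad \E(D_1^3)\ll\E\big(L(\varepsilon_1)^{3/2}D_1^{3/2}\big)<\infty\,.
\end{equation}
Hence $X_1=\xi-D_1$ is square integrable. It is centered, because $\E\log\|A_n\|-n\E X_1$ is bounded by \eqref{D}.

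Let $\kappa$ and $\theta$ be the constants of Lemma \ref{cross}, and set
\begin{equation}\label{omega}
\omega=1+\kappa L^{3/2}/\mu(L^{3/2})\,,\qquad\Omega_n=\omega(\varepsilon_1)\cdots\omega(\varepsilon_n)\,,\qquad\Omega_0=1\,.
\end{equation}
For a continuous function $f:X\to{\mathbb C}$, define
\begin{equation}\label{semi}
[f]=\sup_{n\ge0}\ \sup_{\bar x,\bar x'\in X}\theta^{-n}\,\E\big(\Omega_n|f(A_n\bar x)-f(A_n\bar x')|\big)\,.
\end{equation}
The functions with $[f]<\infty$ form a Banach space ${\mathcal B}$ for the norm $\|f\|_{\mathcal B}=\|f\|_\infty+[f]$. We consider on ${\mathcal B}$ the operators
\[
P_tf(\bar x)=\int_G\ee^{\ii t\sigma(g,\bar x)}f(g\bar x)\,d\mu(g)\,,\qquad \Pi f=\nu(f)1\,.
\]
By Lemma \ref{oper}, $\|P_0^n-\Pi\|\le2\theta^n$, and $Q_t:=P_t-P_0=\ii tP'+O(|t|^{3/2})$, where $P'$ is a bounded operator preserving real functions. Standard perturbation theory (see \cite[Chapter III]{HH}) then gives $t_0>0$ and $\theta_1<1$ with the following property. For $|t|\le t_0$, $P_t$ has an eigenvalue $\lambda(t)$, with a rank one spectral projection $\Pi_t$, such that
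\begin{equation}\label{pert}
|\lambda(t)-1|+\|\Pi_t-\Pi\|\ll|t|\,,\qquad\|P_t^n(I-\Pi_t)\|\ll\theta_1^n\,.
\end{equation}

\begin{Comment}
The proofs in \cite{CDMP,CSXZ} use the polynomial bounds of \cite{CDJ} on the coupling coefficients
$\sup_{\bar x,\bar x'}\E|\sigma(\varepsilon_k,A_{k-1}\bar x)-\sigma(\varepsilon_k,A_{k-1}\bar x')|^p$.
Lemma \ref{conseq}(b) shows that these coefficients are in fact $O(\theta^k)$ as soon as $\mu$ has a moment of order $p\ge1$. This suggests the seminorm \eqref{semi}, which $P_0$ contracts by construction. The weight $\Omega_n$ absorbs the unbounded factor $\sigma(g,\bar x)$ that appears when $P_t$ is differentiated.
\end{Comment}

\noindent{\it Step 1. Expansion of the eigenvalue.} Let $\psi(a)=\ee^{\ii a}-1-\ii a+a^2/2$. Since $|\psi'(a)|\le a^2/2$, dominated convergence shows that, if $\E(|Y-Y'|(Y^2+Y'^2))<\infty$, then
\begin{equation}\label{psi}
\E\big(\psi(tY)-\psi(tY')\big)=\frac{(\ii t)^3}{6}\E(Y^3-Y'^3)+o(|t|^3)\qquad(t\to0)\,.
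\end{equation}
We shall prove that, for some $s^2>0$ and some real $\beta$,
\begin{equation}\label{eig}
\lambda(t)=1-\frac{s^2t^2}{2}+\E\psi(t\xi)+\beta\frac{(\ii t)^3}{6}+o(|t|^3)\,.
\end{equation}

Write $\Pi_t1/\nu(\Pi_t1)=1+w_t$, so that $\nu(w_t)=0$ and $\|w_t\|_{\mathcal B}\ll|t|$. The eigenvalue equation reads
\[
(I-P_0)w_t=Q_t(1+w_t)-(\lambda(t)-1)(1+w_t)\,.
\]
Applying $\nu$, we get $\lambda(t)=\E\ee^{\ii tX_1}+\nu(Q_tw_t)$, and in particular $\lambda(t)-1=O(t^2)$. Applying ${\mathcal R}=\sum_{n\ge0}(P_0^n-\Pi)$, we get $w_t={\mathcal R}Q_t1+{\mathcal R}Q_tw_t+O(|t|^3)$. Substituting this identity into itself, we obtain
\begin{equation}\label{eig2}
\lambda(t)=\E\ee^{\ii tX_1}+\nu(Q_t{\mathcal R}Q_t1)+(\ii t)^3\nu(P'{\mathcal R}P'{\mathcal R}P'1)+o(|t|^3)\,.
\end{equation}
The first term is $1-t^2\E(X_1^2)/2+\E\psi(tX_1)$, and \eqref{D3} allows us to apply \eqref{psi} to $X_1$ and $\xi$.

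For the second term, let $W'$ have law $\nu$ and be independent of all the other variables. For $k\ge2$, define $X_k'$ and $D_k'$ like $X_k$ and $D_k$, with $W_{k-1}$ replaced by $\varepsilon_{k-1}\cdots\varepsilon_2W'$. By the Markov property,
\begin{equation}\label{series}
\nu(Q_t{\mathcal R}Q_t1)=\sum_{k\ge2}\E\big((\ee^{\ii tX_1}-1)(\ee^{\ii tX_k}-\ee^{\ii tX_k'})\big)\,.
\end{equation}
We claim that
\begin{equation}\label{dom}
\E\big(|X_1|\,|X_k-X_k'|\,(1+|X_1|+|X_k|+|X_k'|)\big)\ll\theta^{k/6}\,.
\end{equation}
Apply Lemma \ref{conseq}(b) with $T=\varepsilon_k$, conditionally on $(W_0,\varepsilon_1,W',\varepsilon_k)$. We obtain an event ${\mathcal G}$ on which $|X_k-X'_k|\ll\theta^k$, and whose complement has conditional probability $O(\theta^k)$. The contribution of ${\mathcal G}$ to \eqref{dom} is $O(\theta^k)$. On ${\mathcal G}^c$, the terms $1+|X_1|$ also contribute $O(\theta^k)$, since $|X_k-X_k'|\le2L(\varepsilon_k)$. For the remaining terms, note that
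\[
|X_k-X_k'|(|X_k|+|X_k'|)\ll L(\varepsilon_k)^{3/2}(D_k+D_k')^{1/2}\,.
\]
By H\"older's inequality with exponents $2,3,6$ and by \eqref{D},
\[
\E\big(|X_1|(D_k+D_k')^{1/2}{\bf 1}_{{\mathcal G}^c}\,\big|\,\varepsilon_k\big)\ll\theta^{k/6}\,.
\]
Since $L(\varepsilon_k)^{3/2}$ is integrable, \eqref{dom} follows.

For real $a,b,b'$, the quotient
\[
(\ii t)^{-3}\big((\ee^{\ii ta}-1)(\ee^{\ii tb}-\ee^{\ii tb'})+t^2a(b-b')\big)
\]
is bounded by $|a||b-b'|(|a|+|b|+|b'|)$, and it has a real limit as $t\to0$. Moreover $\E(X_1X_k')=0$. By \eqref{dom} and dominated convergence, \eqref{series} is therefore equal to $-t^2\sum_{k\ge2}\E(X_1X_k)+\beta'(\ii t)^3+o(|t|^3)$ with $\beta'$ real. Going back to \eqref{eig2}, we obtain \eqref{eig} with $s^2=\E(X_1^2)+2\sum_{k\ge2}\E(X_1X_k)$.

By \eqref{dom} the covariances decay geometrically, so that
\begin{equation}\label{var}
\E(S_n^2)=ns^2+O(1)\,.
\end{equation}
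If $s^2$ were zero, then for a small fixed $t\ne0$ we would have $|\nu(P_t^n1)|=|\E\ee^{\ii tS_n}|\ge1/2$ for all $n$. This contradicts Lemma \ref{aper}. Hence $s^2>0$.

\medskip

\noindent{\it Step 2. Construction of $\zeta$.} For $J>0$ and $p=\BBP(|\xi|\le J)$, consider the equations
\begin{gather*}
p\,\E\zeta_0=-\E(\xi{\bf 1}_{|\xi|>J})\,,\qquad p\,\E\zeta_0^2=s^2/2-\E(\xi^2{\bf 1}_{|\xi|>J})\,,\\
p\,\E\zeta_0^3=\beta+\E(\xi^3{\bf 1}_{|\xi|\le J})\,.
\end{gather*}
For $J$ large, they prescribe a positive variance. They are then satisfied by some two-valued random variable $\zeta_0$, because a two-point law can have any mean, any positive variance and any third moment. Let $\zeta_1$ be uniform on a symmetric interval, with variance $s^2/2$. Take $\xi,\zeta_0,\zeta_1$ independent, and set
\[
\zeta=\xi{\bf 1}_{|\xi|>J}+\zeta_0{\bf 1}_{|\xi|\le J}+\zeta_1\,.
\]
Then $\zeta-\xi$ is bounded, $\E\zeta=0$, $\E\zeta^2=s^2$ and $\E(\zeta^3-\xi^3)=\beta$. By \eqref{psi} and \eqref{eig}, the characteristic function $\hat\zeta$ of $\zeta$ satisfies
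\begin{equation}\label{match}
\hat\zeta(t)=\lambda(t)+o(|t|^3)\,.
\end{equation}
The variable $\zeta$ has a bounded density, and $|\hat\zeta(t)|\le|\sin(at)/(at)|$ for some $a>0$. By Fourier inversion,
\begin{equation}\label{dens}
\text{the density of $Z_n$ is $O(n^{-1/2})$.}
\end{equation}

\noindent{\it Step 3. Reduction to the cocycle.} From now on $n$ is large, and all estimates are uniform in $F\in{\mathcal F}_K$. Let $k=[n^{2/5}]$ and $B=\varepsilon_n\cdots\varepsilon_{n-k+1}$, and define
\[
u=\frac{BU}{\|BU\|}\,,\qquad v=\frac{A_k^\top V}{\|A_k^\top V\|}\,,\qquad h=\log F(uv^\top)-\log|\langle U_0,v\rangle|\,.
\]
The vectors $u,v,U_0$ are independent, and their directions have laws $\nu,\nu^*,\nu$. By (F1) and (F2), $F(uv^\top)\le K$. By (F3) and \eqref{svd},
\[
F(uv^\top)\ge K^{-1}|\langle v_M,u\rangle|^K\,\big|\big\langle Mu/\|Mu\|,v\big\rangle\big|^K\,.
\]
Lemma \ref{reg} thus shows that both terms of $h$ are bounded in ${\mathbb L}^{3/2}$. In particular $b_F=\E h$ is bounded on ${\mathcal F}_K$. Set
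\[
h^*=h{\bf 1}_{|h|\le k}\,,\qquad b=\E h^*\,,\qquad Y_n=S_n+h^*\,.
\]
Then $\E|h^*|\ll1$, $\E(h^{*2})\ll k$ and $|b-b_F|\ll k^{-1/2}$.

Let $\hat u=A_nU_0/\|A_nU_0\|$ and $\hat v=A_n^\top V/\|A_n^\top V\|$. Apply Lemma \ref{conseq}(a) to $B$, and then to $A_k^\top$, each time conditionally on all the other variables. With probability $1-O(\theta^k)$, the vectors $\hat u$ and $\hat v$ are within $O(\theta^k)$ of $\pm u$ and $\pm v$. Together with Lemma \ref{conseq}(c), this shows that, with probability $1-O(\theta^k)$,
\[
A_n=\pm\frac{\ee^{S_n}}{|\langle U_0,v\rangle|+O(\theta^k)}\big(uv^\top+O(\theta^k)\big)\,.
\]
By Markov's inequality, the three bounds $F(uv^\top)\ge\theta^{k/2K}$, $|\langle U_0,v\rangle|\ge\theta^{k/2}$ and $|h|\le k$ hold with probability $1-O(k^{-3/2})$. When all this occurs, (F1) and (F2) give $|\log F(A_n)-Y_n|\ll\theta^{k/2K}$. Hence
\[
\BBP\big(|\log F(A_n)-Y_n|>1/n\big)\ll n^{-3/5}\,.
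\]
In view of \eqref{dens}, and since $b-b_F\to0$, it remains to prove that
\begin{equation}\label{goal}
\sup_{y\in\R}\big|\BBP(Y_n\le y)-\BBP(Z_n+b\le y)\big|=o(n^{-1/2})\,.
\end{equation}

\noindent{\it Step 4. Proof of \eqref{goal}.} Let $n'=n-2k$ and $\phi=\ee^{\ii t\sigma(B,\cdot)}$. By Lemma \ref{oper}(i), $\|\phi-1\|_{\mathcal B}\ll|t|L(B)$, and $\E L(B)\ll k$. The matrices $\varepsilon_{k+1},\dots,\varepsilon_{n-k}$ are independent of $(h^*,S_k,W_k,B)$. Integrating them out, we get
\begin{equation}\label{cf}
\E\ee^{\ii tY_n}=\E\big(\ee^{\ii t(h^*+S_k)}P_t^{n'}\phi(W_k)\big)\,.
\end{equation}
Let $|t|\le t_0$. By \eqref{pert}, $\|(I-\Pi_t)\phi\|_{\mathcal B}\ll|t|L(B)$, and therefore
\[
\E\ee^{\ii tY_n}=\lambda(t)^{n'}\,\E\big(\ee^{\ii t(h^*+S_k)}\Pi_t\phi(W_k)\big)+O(k|t|\theta_1^{n'})\,.
\]
To evaluate the last expectation, write
\[
\Pi_t\phi=\nu(\phi)+(\Pi_t1-1)+(\Pi_t-\Pi)(\phi-1)\,.
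\]
\begin{itemize}
\item The first term contributes $\E\ee^{\ii t(h^*+S_k+\sigma(B,W'))}$. The variable $\sigma(B,W')$ has the law of $S_k$, so this is $1+\ii tb+O(kt^2)$ by \eqref{var}.
\item The second term contributes $\nu(\Pi_t1)-1+O(t^2\E|h^*+S_k|)$. This is $O(kt^2)$, because $\Pi\Pi_t\Pi-\Pi=-\Pi(\Pi_t-\Pi)^2\Pi$.
\item The third term contributes $O(t^2\E L(B))=O(kt^2)$.
\end{itemize}
The expectation is thus $\ee^{\ii tb}+O(kt^2)$. Decreasing $t_0$ if necessary, we have $\max(|\lambda(t)|,|\hat\zeta(t)|)\le\ee^{-s^2t^2/4}$. It follows that
\[
\big|\E\ee^{\ii tY_n}-\ee^{\ii tb}\hat\zeta(t)^n\big|\ll\big(n|\lambda(t)-\hat\zeta(t)|+kt^2\big)\ee^{-s^2nt^2/8}+k|t|\theta_1^{n'}\,.
\]
By \eqref{match}, the integral of the right-hand side over $[-t_0,t_0]$ with respect to $dt/|t|$ is $o(n^{-1/2})+O(k/n)=o(n^{-1/2})$.

Now fix $\tau>t_0$. On $t_0\le|t|\le\tau$, the function $\hat\zeta(t)^n$ is exponentially small in $n$. So is $\E\ee^{\ii tY_n}$, by \eqref{cf} and Lemma \ref{aper}. By \eqref{dens} and Esseen's smoothing inequality \cite[XVI.3]{Fe}, the left-hand side of \eqref{goal} is at most
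\[
\frac1\pi\int_{-\tau}^{\tau}\big|\E\ee^{\ii tY_n}-\ee^{\ii tb}\hat\zeta(t)^n\big|\frac{dt}{|t|}+O\Big(\frac1{\tau\sqrt n}\Big)=o(n^{-1/2})+O\Big(\frac1{\tau\sqrt n}\Big)\,.
\]
Since $\tau$ is arbitrary, \eqref{goal} follows. \qed

\subsection{Proof of Theorem \ref{nonprox}}

Let $r$ be the smallest rank of a non-zero element of the closure of $\R\Gamma_\mu$. Since $\|g\|\|g^{-1}\|$ is unbounded, $r<d$. Let ${\mathcal V}\subset\Lambda^r\R^d$ be spanned by the lines $\Lambda^r(\pi\R^d)$, where $\pi$ runs over the elements of rank $r$ of this closure. We use the following result (see \cite[Lemma 4.13]{BQ} or \cite[Lemma 4.36]{BQb}). The space ${\mathcal V}$ is $\Gamma_\mu$-invariant and has a largest proper invariant subspace ${\mathcal V}_0$. The action $g\mapsto\tilde g$ on ${\mathcal V}/{\mathcal V}_0$ is strongly irreducible and proximal, and
\begin{equation}\label{ext}
\|\tilde g\|\asymp\|g\|^r\qquad(g\in\Gamma_\mu)\,.
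\end{equation}

By Chevalley's theorem, the exterior powers of an irreducible real representation are completely reducible. Hence ${\mathcal V}_0=\{0\}$, and there is an equivariant projection ${\rm pr}:\Lambda^r\R^d\to{\mathcal V}$. Moreover $\dim{\mathcal V}\ge2$, since otherwise $\pi\R^d$ would be invariant.

We have $\log N(\tilde g)\le r\log N(g)$. With \eqref{ext}, this shows that the law of $\tilde\varepsilon_1$ satisfies \eqref{H} and has Lyapunov exponent $r\lambda_\mu$. Theorem \ref{main} provides a variable $\tilde\zeta$ for this law, and we take $\zeta=\tilde\zeta/r$. By \eqref{ext}, $\zeta-\xi$ is bounded. By \eqref{ext} and Gelfand's formula, $\rho(\tilde g)=\rho(g)^r$. In view of \eqref{dens}, bounded shifts cost $O(n^{-1/2})$. This proves the theorem for $\|g\|$ and $\rho(g)$.

We turn to $\|gx\|$. The vectors $x$ such that ${\rm pr}(x\wedge\Lambda^{r-1}\R^d)=\{0\}$ form a proper invariant subspace, which must be $\{0\}$. By compactness, for each unit vector $x$ there is a unit $w\in\Lambda^{r-1}\R^d$ with $\|{\rm pr}(x\wedge w)\|\gg1$. Let $\tilde x$ be the normalization of ${\rm pr}(x\wedge w)$. By equivariance, $\|\tilde g\tilde x\|\ll\|gx\|\,\|g\|^{r-1}$. With \eqref{ext}, this gives
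\[
\tilde F(\tilde g):=\frac{\|\tilde g\tilde x\|^r}{\|\tilde g\|^{r-1}}\ \ll\ \|gx\|^r\ \ll\ \|\tilde g\|\qquad(g\in\Gamma_\mu)\,.
\]
The function $\tilde F$, extended by $\tilde F(0)=0$, is homogeneous and Lipschitz, and $\tilde F(uv^\top)=|\langle v,\tilde x\rangle|^r$. It therefore belongs to a class ${\mathcal F}_K$ on ${\mathcal V}$, with $M=\tilde x\tilde x^\top$ and with $K$ independent of $x$. We conclude by applying Theorem \ref{main} to the lower and the upper bound, and using \eqref{dens} again. \qed

\subsection{Proof of Corollaries \ref{rates} and \ref{edge}}

We use the following classical theorem (Osipov \cite{Os}; see Hall \cite[Chapter 2]{Ha}). If $Y,Y_1,Y_2,\dots$ are iid, centered, with variance $s^2\in]0,\infty[$, then
\[
\sup_y\big|\BBP(Y_1+\dots+Y_n\le y\sqrt n)-\Phi(y/s)\big|+n^{-1/2}\asymp\delta_n(Y)+n^{-1/2}\,,
\]
with constants depending only on the law of $Y$. (It is usually stated for $s=1$, but $\delta_n(Y/s)\asymp\delta_n(Y)$.) By Theorem \ref{main} or \ref{nonprox} and by \eqref{dens}, we get \eqref{exact} with $\zeta-\lambda_\mu$ in place of $\xi$.

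To come back to $\xi$, note that ${\rm Re}\,\psi(a)\asymp\min(a^2,a^4)$ and ${\rm Im}\,\psi(a)=-\frac16a^3{\bf 1}_{|a|\le1}+O(\min(a^2,a^4))$. Hence $\delta_n(Y)\asymp n|\E\psi(Y/\sqrt n)|$. Since $\zeta-\lambda_\mu-\xi$ is bounded, \eqref{psi} shows that this last quantity changes by $O(n^{-1/2})$ when $Y=\zeta-\lambda_\mu$ is replaced by $Y=\xi$. This proves \eqref{exact}.

In items (i) and (ii), the conditions are necessary by the definition of $\delta_n$ and the bound $\delta_n(\xi)\ge n\BBP(|\xi|>\sqrt n)$. They are sufficient by integration of the tail. Item (iii) follows from (ii), since $0\le\xi\le\log N(\varepsilon_1)\le(d-1)\xi$ on $SL_d(\R)$.

As $\zeta$ has a bounded density, the density of $(Z_n-n\lambda_\mu)/(s\sqrt n)$ tends uniformly to $\varphi$ \cite[XV.5]{Fe}. If $\E|\xi|^3<\infty$, its distribution function is $\Phi(y)+m_3(1-y^2)\varphi(y)/(6s^3\sqrt n)+o(n^{-1/2})$, uniformly in $y$ \cite[XVI.4]{Fe}. Since $b_F$ is bounded, Corollary \ref{edge} follows from Theorem \ref{main}. \qed

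\subsection{Proof of Proposition \ref{sharp}}

Choose $a$ with $\max(p,1)<a<3/2$. Let $\varepsilon_1$ be, with probability $1/3$ each, the rotation $R$ of angle $\pi/2$, the rotation of angle $1$, or the matrix $g_\tau={\rm diag}(1,\ee^{-\tau})$, where $\BBP(\tau>t)=t^{-a}$ for $t\ge1$. This law is strongly irreducible and proximal, $\xi=0$, and the moments of order less than $a$ are finite. Note that $\|g_{\tau'}Rg_\tau\|=\ee^{-\min(\tau,\tau')}$.

Suppose that $\Delta_n(\|\cdot\|)\ll n^{-1/2}$ for some $s>0$, and let $y_n=\sqrt n\log n$. For $i\in\{0,3,6,\dots\}$ with $i\le n-3$, let ${\mathcal E}_i$ be the event that $(\varepsilon_{i+1},\varepsilon_{i+2},\varepsilon_{i+3})=(g_\tau,R,g_{\tau'})$ with $\tau,\tau'>3y_n$. These events are independent, with common probability $q_n\asymp y_n^{-2a}$, and $nq_n\to0$. Let ${\mathcal E}_i'$ be the part of ${\mathcal E}_i$ on which
\[
\log\|A_i\|\le i\lambda_\mu+y_n/2\quad\text{and}\quad\log\|\varepsilon_n\cdots\varepsilon_{i+4}\|\le(n-i-3)\lambda_\mu+y_n/2\,.
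\]
Our supposition implies that $(\log\|A_j\|-j\lambda_\mu)/\sqrt j$ is tight. By independence, $\BBP({\mathcal E}_i')\ge q_n/2$ for $n$ large and all $i$. On ${\mathcal E}_i'$, submultiplicativity gives $\log\|A_n\|-n\lambda_\mu\le-y_n$ for $n$ large. By Bonferroni's inequality,
\[
\BBP(\log\|A_n\|-n\lambda_\mu\le-y_n)\ge[n/3]q_n/2-n^2q_n^2\gg n^{1-a}(\log n)^{-2a}\,.
\]
Since $\Phi(-(\log n)/s)=o(1/n)$ and $a<3/2$, this is a contradiction. \qed

\section{Technical lemmas}\label{TL}

In this section $\mu$ is strongly irreducible and proximal. We use the following results of Furstenberg and of Guivarc'h and Raugi, which require no moment (see \cite{GR} and \cite[Chapter III]{BL}). The measures $\nu$ and $\nu^*$ give no mass to proper projective subspaces. Almost surely, all limit points of $\varepsilon_1\cdots\varepsilon_m/\|\varepsilon_1\cdots\varepsilon_m\|$ have rank one and the same range, and this range has law $\nu$. The same holds for $\mu^*$ and $\nu^*$. In the notation \eqref{svd}, it follows that, as $m\to\infty$,
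\begin{equation}\label{class}
\|E_{A_m}\|\to0\,,\qquad\bar u_{A_m}\to\bar U\,,\qquad\bar v_{A_m}\to\bar V\qquad\text{in law.}
\end{equation}

The first two lemmas require no moment either. Both apply to $\mu^*$ with the same constants, because Lemma \ref{cross} is symmetric under transposition.

\begin{Lemma}\label{cross}
There exist $C,\kappa>0$ and $\theta\in]0,1[$, with $(1+\kappa)\theta\le1$, such that the following holds. Let $\omega:G\to[1,\infty[$ be measurable with $\mu(\omega)\le1+\kappa$, and let $\Omega_n=\prod_{i\le n}\omega(\varepsilon_i)$. For $n\ge0$ and non-zero vectors $x,x',y,y'$, let ${\mathcal G}$ be the event on which the four scalar products below are non-zero and
\begin{equation}\label{cr}
\Big|\frac{\langle A_nx,y\rangle\langle A_nx',y'\rangle}{\langle A_nx',y\rangle\langle A_nx,y'\rangle}-1\Big|\le C\theta^{2n}\,.
\end{equation}
Then $\E(\Omega_n{\bf 1}_{{\mathcal G}^c})\le C\theta^n$.
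\end{Lemma}

\noindent{\bf Proof of Lemma \ref{cross}.} {\it Choice of the blocks.} Let $\epsilon=2^{-48}$. By compactness, there is $c\in]0,1[$ such that $\BBP(|\langle U,e\rangle|\le c)$ and $\BBP(|\langle V,e\rangle|\le c)$ are at most $\epsilon/4$ for all unit vectors $e$. Put $\eta=c^7/32$. Let $B\in G$, and let $R$ and $T$ be non-zero matrices, possibly a column and a row. We say that
\begin{itemize}
\item $B$ accepts $R$ on the right if $\|E_B\|\le\eta$ and $\|v_B^\top R\|\ge c\|R\|$;
\item $B$ accepts $T$ on the left if $\|Tu_B\|\ge c\|T\|$.
\end{itemize}
If both hold, then by \eqref{svd},
\begin{equation}\label{align}
\|TBR\|\ge\tfrac12c^2\,\|T\|\,\|B\|\,\|R\|\,.
\end{equation}
We have $\|v_B^\top R\|\ge\|R\||\langle v_B,u_R\rangle|$ and $\|Tu_B\|\ge\|T\||\langle u_B,v_T\rangle|$. By \eqref{class} and compactness, we can therefore fix $m$ such that, for any given $R$ and $T$, each of the two conditions fails for $B=A_m$ with probability at most $\epsilon/2$.

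Let $\kappa=\epsilon/(2m)$ and $\theta=2^{-1/(8m)}$, so that $(1+\kappa)\theta\le1$. Let $\tilde\BBP$ be the probability under which the $\varepsilon_i$ are iid with law $\omega\mu/\mu(\omega)\ge\mu/(1+\kappa)$. Under $\tilde\BBP$, each condition fails for $A_m$ with probability at most $\epsilon$.

Let $k=[n/m]$. Since $\E(\Omega_n{\bf 1}_{{\mathcal G}^c})\le\theta^{-n}\tilde\BBP({\mathcal G}^c)$, it suffices to show that, outside an event of $\tilde\BBP$-probability at most $6\cdot2^{-k}$, the scalar products are non-zero and the left-hand side of \eqref{cr} is at most $12c^{-4}2^{-k/4}$. We may assume $k\ge1$. Conditioning on the last $n-km$ matrices and absorbing them in $y$ and $y'$, we may also assume that $A_n=B_k\cdots B_1$, where the $B_i$ are independent copies of $A_m$.

\smallskip

{\it The exceptional event.} Put $x_i=B_{i-1}\cdots B_1x$ and $y_i=(B_k\cdots B_{i+1})^\top y$, and define $x_i',y_i'$ in the same way. Call $i$ \emph{good} if $B_i$ accepts $x_i$ and $x_i'$ on the right, and $y_i^\top$ and $y_i'^\top$ on the left. For $i<l<j$, say that $l$ \emph{fits} in $[i,j]$ if $B_l$ accepts $B_{l-1}\cdots B_i$ on the right and $B_{j-1}\cdots B_{l+1}$ on the left. An empty product is the identity.

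Fix a family of disjoint intervals of $\{1,\dots,k\}$. Each index has to meet four conditions in order to be good. If it is interior to one of the intervals, it has to meet two more in order to fit in that interval. A condition on the right fails with conditional probability at most $\epsilon$ given the earlier blocks. A condition on the left does so given the later blocks. So, for each of the six conditions, the probability that it fails for at least $k/12$ indices is at most $2^k\epsilon^{k/12}$.

There are at most $4^k$ families of disjoint intervals. Hence, outside an event of probability at most $6\cdot8^k\epsilon^{k/12}=6\cdot2^{-k}$, the following two statements hold:
\begin{itemize}
\item[(A)] at least $2k/3$ indices are good;
\item[(B)] for \emph{every} family of disjoint intervals, at most $k/6$ indices are interior to one of the intervals without fitting in it.
\end{itemize}
The rest of the proof is deterministic, and we assume (A) and (B).

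\smallskip

{\it Contraction.} Applying \eqref{align} at a good index, we see that the four scalar products are non-zero. Rescale $x$ and $x'$ so that $\langle A_nx,y\rangle=\langle A_nx',y\rangle=1$. Put $z_i=x_i'-x_i$ and $r_i=\|z_i\|/\|x_i\|$. If $x=x'$ there is nothing to prove, so we may assume that all $r_i$ are positive. For every $i$, we have $\langle B_ix_i,y_i\rangle=1$ and $\langle B_iz_i,y_i\rangle=0$. If $i$ is good, \eqref{align} gives
\begin{equation}\label{norm1}
1\le\|y_i\|\,\|B_i\|\,\|x_i\|\le2c^{-2}\,,
\end{equation}
and likewise for $x_i'$, so that $r_i\le3c^{-2}$. Moreover, for $i$ good, the left-hand side of \eqref{cr} is equal to
\begin{equation}\label{crr}
\frac{|\langle B_iz_i,y_i'\rangle|}{|\langle B_ix_i,y_i'\rangle|}\le2c^{-2}r_i\,.
\end{equation}

We claim that
\begin{equation}\label{half}
\text{if $i$ and $l$ are good and $l$ fits in $[i,j]$, then $r_j\le r_i/2$.}
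\end{equation}
Let $R=B_{l-1}\cdots B_i$ and $T=B_{j-1}\cdots B_{l+1}$. Since $y_l^\top B_lR=y_i^\top B_i$, \eqref{align} and \eqref{norm1} give
\[
\tfrac12c^2\|y_l\|\|B_l\|\|R\|\|x_i\|\le\|y_i\|\|B_i\|\|x_i\|\le2c^{-2}\|y_l\|\|B_l\|\|x_l\|\,.
\]
Thus $\|R\|\|x_i\|\le4c^{-4}\|x_l\|$, and $r_l\le4c^{-4}r_i$ because $z_l=Rz_i$. Next, $\langle B_lz_l,y_l\rangle=0$ and $|\langle u_{B_l},y_l\rangle|\ge c\|y_l\|$. By \eqref{svd}, this forces $|\langle v_{B_l},z_l\rangle|\le\eta c^{-1}\|z_l\|$. Hence
\[
\|z_j\|=\|TB_lz_l\|\le2\eta c^{-1}\|T\|\|B_l\|\|z_l\|\,.
\]
On the other hand, $\|x_j\|=\|TB_lx_l\|\ge\frac12c^2\|T\|\|B_l\|\|x_l\|$ by \eqref{align}. So $r_j\le4\eta c^{-3}r_l\le16\eta c^{-7}r_i=r_i/2$, which proves \eqref{half}.

\smallskip

{\it Conclusion.} Let $i_1$ be the first good index. Given $i_p$, let $j_p$ be the \emph{last} good index $j\ge i_p$ with $r_j>r_{i_p}/2$. Let $i_{p+1}$ be the first good index after $j_p$, if there is one. We obtain disjoint intervals $[i_1,j_1],\dots,[i_\ell,j_\ell]$ which cover all the good indices, and $r_{i_{p+1}}\le r_{i_p}/2$ for $p<\ell$.

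By \eqref{half}, no good index interior to $[i_p,j_p]$ fits in it. So (A) and (B) give $2k/3\le2\ell+k/6$, that is $\ell\ge k/4$. By \eqref{crr}, the left-hand side of \eqref{cr} is at most $2c^{-2}r_{i_\ell}\le6c^{-4}2^{1-\ell}\le12c^{-4}2^{-k/4}$. \qed

\begin{Lemma}\label{conseq}
In the setting of Lemma \ref{cross}, let $x,x',y$ be unit vectors, and let $T$ be a non-zero $d\times d$ matrix or row vector. Let $u,u',v$ be the normalizations of $A_nx$, $A_nx'$, $A_n^\top y$. There is an event ${\mathcal G}$ with $\E(\Omega_n{\bf 1}_{{\mathcal G}^c})\ll\theta^n$ on which:
\begin{itemize}
\item[(a)] $\min(\|u-u'\|,\|u+u'\|)\ll\theta^{2n}$;
\item[(b)] $Tu$ and $Tu'$ are non-zero, and $\big|\log\|Tu\|-\log\|Tu'\|\big|\ll\theta^{2n}$;
\item[(c)] $\langle x,v\rangle\ne0$, and $A_n=\dfrac{\|A_nx\|}{\langle x,v\rangle}\big(uv^\top+O(\theta^{2n})\big)$.
\end{itemize}
The constants do not depend on $x,x',y,T$.
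\end{Lemma}

\noindent{\bf Proof of Lemma \ref{conseq}.} For bounded $n$, take ${\mathcal G}=\emptyset$. We may thus assume that $C\theta^{2n}\le1/2$. Let $(e_i)$ be the canonical basis. Apply Lemma \ref{cross} to $(x,x',e_1,y')$, where $y'$ runs over the $e_i$ and the non-zero rows of $T$. On the intersection of the corresponding events, there is $\alpha\ne0$ such that, for all these $y'$,
\[
\langle A_nx',y'\rangle=\alpha(1+O(\theta^{2n}))\langle A_nx,y'\rangle\ne0\,.
\]
This gives (a) and (b). Next apply Lemma \ref{cross} to $(x,e_j,y,e_i)$ for all $i,j$. We get
\[
\langle A_ne_j,e_i\rangle=(1+O(\theta^{2n}))\frac{\langle A_nx,e_i\rangle\langle e_j,A_n^\top y\rangle}{\langle x,A_n^\top y\rangle}\,,
\]
which gives (c). \qed

\medskip

From now on $\mu$ has a moment of order $3/2$, and $\omega$ is given by \eqref{omega}. The next lemma is a case of the regularity theorem of P\'eneau \cite{Pe24}.

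\begin{Lemma}\label{reg}
We have $\sup_{\|y\|=1}\E\big|\log|\langle U,y\rangle|\big|^{3/2}<\infty$, and the same holds for $V$.
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{reg}.} By symmetry, it is enough to consider $U$. Extend the stationary chain $(\varepsilon_k,W_k)$ to $k\in{\mathbb Z}$, and let $H=-\log|\langle U_0,y\rangle|$. For $j\ge1$, put $B=\varepsilon_0\cdots\varepsilon_{1-j}$, so that $W_0=BW_{-j}$, and put $\Lambda_j=\sum_{0\le i<j}L(\varepsilon_{-i})$.

Conditionally on $(\varepsilon_{-j},W_{-j})$, apply Lemma \ref{conseq}(b) to $B$, with $T=y^\top$, $\bar x=W_{-j}$ and $x'=e_1,\dots,e_d$. On the intersection ${\mathcal G}_j$ of the resulting events,
\[
|\langle U_0,y\rangle|\gg\max_i\frac{|\langle Be_i,y\rangle|}{\|Be_i\|}\gg N(B)^{-2}\,,
\]
so that $H\ll\Lambda_j$. Almost surely, some ${\mathcal G}_j$ occurs. Considering the first one, and setting ${\mathcal G}_0=\emptyset$, we get
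\[
\E(H^{3/2})\ll\sum_{j\ge0}\E\big(\Lambda_{j+1}^{3/2}{\bf 1}_{{\mathcal G}_j^c}\big)\,.
\]
Now $\Lambda_{j+1}^{3/2}\ll(j+1)^{3/2}\omega(\varepsilon_{-j})\prod_{0\le i<j}\omega(\varepsilon_{-i})$. Conditioning on $(\varepsilon_{-j},W_{-j})$, we see that the $j$-th term of the series is $O((j+1)^{3/2}\theta^j)$. \qed

\begin{Lemma}\label{oper}
With the notations of Step 0:
\begin{itemize}
\item[(i)] $\|\sigma(g,\cdot)\|_{\mathcal B}\ll L(g)$ for all $g\in G$.
\item[(ii)] $[P_t^nf]\le\theta^n[f]+O(|t|)\|f\|_\infty$ for all $n\ge0$, and $\|P_0^n-\Pi\|\le2\theta^n$.
\item[(iii)] The map $t\mapsto P_t$ is continuous in operator norm. There is a bounded operator $P'$, preserving real functions, such that $\|P_t-P_0-\ii tP'\|\ll|t|^{3/2}$.
\end{itemize}
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{oper}.} Apply Lemma \ref{conseq}(b) with $T=g$. Since $\E\Omega_n\le\theta^{-n}$ and $|\sigma(g,\cdot)|\le L(g)$,
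\[
\E\big(\Omega_n|\sigma(g,A_n\bar x)-\sigma(g,A_n\bar x')|\big)\ll\theta^{-n}\theta^{2n}+L(g)\theta^n\,,
\]
which gives (i).

For a $C^1$ function $\chi:\R\to{\mathbb C}$, let $P^\chi f(\bar x)=\int\chi(\sigma(g,\bar x))f(g\bar x)\,d\mu(g)$. Let $\chi_0(g)$ and $\chi_1(g)$ be the suprema of $|\chi|$ and $|\chi'|$ on $[-L(g),L(g)]$. If $\mu(\chi_0)<\infty$, then $P^\chi f$ is continuous and $\|P^\chi f\|_\infty\le\mu(\chi_0)\|f\|_\infty$. For $w,w'\in X$,
\begin{multline*}
|P^\chi f(w)-P^\chi f(w')|\le\Big\|\frac{\chi_0}\omega\Big\|_\infty\int\omega(g)|f(gw)-f(gw')|\,d\mu(g)\\
+\|f\|_\infty\int\chi_1(g)|\sigma(g,w)-\sigma(g,w')|\,d\mu(g)\,.
\end{multline*}
Take $w=A_n\bar x$ and $w'=A_n\bar x'$, multiply by $\Omega_n$ and take expectations. The first integral produces the term of index $n+1$ in \eqref{semi}, and (i) applies to the second. Therefore
\begin{equation}\label{chi}
[P^\chi f]\le\theta\,\|\chi_0/\omega\|_\infty[f]+O\big(\mu(L\chi_1)\big)\|f\|_\infty\,.
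\end{equation}
In particular, $\|P^\chi\|\ll\sup_G\,(\chi_0+L\chi_1)L^{-3/2}$.

For $\chi(a)=\ee^{\ii ta}$, \eqref{chi} gives $[P_tf]\le\theta[f]+O(|t|)\|f\|_\infty$. Since $\|P_tf\|_\infty\le\|f\|_\infty$, the first part of (ii) follows by iteration. By the invariance of $\nu$, and since $\Omega_n\ge1$, we also have $\|P_0^nf-\nu(f)\|_\infty\le\theta^n[f]$. This gives the second part.

For (iii), let $P'=P^\chi$ with $\chi(a)=a$. For $\chi(a)=\ee^{\ii ta}-1-\ii ta$, we have $\chi_0+L\chi_1\ll|tL|^{3/2}$, whence the expansion. For $\chi(a)=\ee^{\ii ta}-\ee^{\ii t'a}$ with $|t-t'|\le1$, we have $\chi_0+L\chi_1\ll(1+|t|)|t-t'|^{1/2}L^{3/2}$, whence the continuity. \qed

\begin{Lemma}\label{aper}
As $n\to\infty$, $\|P_t^n\|$ tends to $0$ exponentially fast, uniformly for $t$ in any compact subset of $\R\setminus\{0\}$.
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{aper}.} By continuity and compactness, it suffices to show that $P_t$ has spectral radius less than $1$ for each $t\ne0$. Let $a,a',b,b'$ be independent copies of $A_m$, and let $x$ be a unit vector. Then $P_t^{2m}f(\bar x)=\E(\|bax\|^{\ii t}f(ba\bar x))$. Conditioning on $a$, we see that $\E|f(ba\bar x)-f(b\bar x)|\le\theta^m[f]$. Hence
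\[
|P_t^{2m}f(\bar x)|\le J_m(x)\|f\|_\infty+\theta^m[f]\,,\qquad J_m(x)=\E\big|\E(\|bax\|^{\ii t}\,|\,b)\big|\,.
\]
Two applications of the Cauchy-Schwarz inequality give
\[
J_m(x)^4\le\E\bigg(\Big(\frac{\|bax\|\,\|b'a'x\|}{\|ba'x\|\,\|b'ax\|}\Big)^{\ii t}\bigg)\,.
\]
Let $m\to\infty$, with $x$ allowed to depend on $m$. By Lemma \ref{conseq}(a), $a\bar x$ tends in law to $\bar U$. By \eqref{svd} and \eqref{class}, the ratio above then tends in law to $|{\mathcal C}|$, where
\[
{\mathcal C}=\frac{\langle U,V\rangle\langle U',V'\rangle}{\langle U',V\rangle\langle U,V'\rangle}
\]
and $(U',V')$ is an independent copy of $(U,V)$.

Since $\nu$ and $\nu^*$ give no mass to proper subspaces, the four factors are almost surely non-zero. For the same reason, the vector $\langle U,V\rangle U'-\langle U',V\rangle U$ is almost surely non-zero and not orthogonal to $V'$. This means that ${\mathcal C}\ne1$ almost surely. On the other hand, take non-orthogonal points in the supports of $\nu$ and $\nu^*$. With positive probability, $\bar U,\bar U'$ are close to the first and $\bar V,\bar V'$ are close to the second, and then ${\mathcal C}$ is close to $1$. So $0<|t\log|{\mathcal C}||<2\pi$ with positive probability, and ${\rm Re}\,\E|{\mathcal C}|^{\ii t}<1$.

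Consequently, there is $\gamma<1$ such that $\sup_xJ_m(x)\le\gamma$ for all large $m$. With Lemma \ref{oper}(ii), we obtain
\[
\|P_t^{2m}f\|_\infty\le\gamma\|f\|_\infty+\theta^m[f]\,,\qquad[P_t^{2m}f]\le C_t\|f\|_\infty+\theta^{2m}[f]\,,
\]
where $C_t>0$ does not depend on $m$. For $m$ large, $P_t^{2m}$ is therefore a strict contraction for the equivalent norm $\|f\|_\infty+(1-\gamma)(2C_t)^{-1}[f]$. \qed

\begin{thebibliography}{99}

\bibitem{BQ} Benoist, Y. and Quint, J.-F. (2016). Central limit theorem for linear groups. {\it Ann. Probab.} {\bf 44}, 1308--1340.

\bibitem{BQb} Benoist, Y. and Quint, J.-F. (2016). {\it Random walks on reductive groups}. Springer.

\bibitem{Bh} Bhatia, R. (1997). {\it Matrix analysis}. Springer.

\bibitem{BL} Bougerol, P. and Lacroix, J. (1985). {\it Products of random matrices with applications to Schr\"odinger operators}. Birkh\"auser.

\bibitem{CSXZ} Cai, Z.-J., Shao, Q.-M., Xiao, H. and Zhang, Z.-S. (2026). Berry-Esseen bounds for products of random matrices under a $2+\delta$ polynomial moment. arXiv:2610.33342.

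\bibitem{CDJ} Cuny, C., Dedecker, J. and Jan, C. (2017). Limit theorems for the left random walk on $GL_d(\R)$. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 53}, 1839--1865.

\bibitem{CDMP0} Cuny, C., Dedecker, J., Merlev\`ede, F. and Peligrad, M. (2022). Berry-Esseen type bounds for the matrix coefficients and the spectral radius of the left random walk on $GL_d(\R)$. {\it C. R. Math. Acad. Sci. Paris} {\bf 360}, 475--482.

\bibitem{CDMP} Cuny, C., Dedecker, J., Merlev\`ede, F. and Peligrad, M. (2022). Berry-Esseen type bounds for the left random walk on $GL_d(\R)$ under polynomial moment conditions. arXiv:2211.00998.

\bibitem{DKW1} Dinh, T.-C., Kaufmann, L. and Wu, H. (2021). Random walks on $SL_2({\mathbb C})$: spectral gap and limit theorems. arXiv:2106.04019.

\bibitem{DKW2} Dinh, T.-C., Kaufmann, L. and Wu, H. (2021). Berry-Esseen bound and local limit theorem for the coefficients of products of random matrices. arXiv:2110.09032.

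\bibitem{Fe} Feller, W. (1971). {\it An introduction to probability theory and its applications}, Vol. II, second edition. Wiley.

\bibitem{FP} Fernando, K. and P\`ene, F. (2022). Expansions in the local and the central limit theorems for dynamical systems. {\it Commun. Math. Phys.} {\bf 389}, 273--347.

\bibitem{FK} Furstenberg, H. and Kesten, H. (1960). Products of random matrices. {\it Ann. Math. Statist.} {\bf 31}, 457--469.

\bibitem{Go} Gou\"ezel, S. (2022). Exponential bounds for random walks on hyperbolic spaces without moment conditions. {\it Tunis. J. Math.} {\bf 4}, 635--671.

\bibitem{GQX} Grama, I., Quint, J.-F. and Xiao, H. (2026). Local limit theorem for the operator norm of products of random matrices. arXiv:2607.19873.

\bibitem{GR} Guivarc'h, Y. and Raugi, A. (1985). Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence. {\it Z. Wahrsch. Verw. Gebiete} {\bf 69}, 187--242.

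\bibitem{Ha} Hall, P. (1982). {\it Rates of convergence in the central limit theorem}. Pitman.

\bibitem{HH} Hennion, H. and Herv\'e, L. (2001). {\it Limit theorems for Markov chains and stochastic properties of dynamical systems by quasi-compactness}. Lecture Notes in Math. 1766, Springer.

\bibitem{Ib} Ibragimov, I. A. (1966). On the accuracy of Gaussian approximation to the distribution functions of sums of independent random variables. {\it Teor. Veroyatnost. i Primenen.} {\bf 11}, 632--655.

\bibitem{Ji} Jirak, M. (2020). A Berry-Esseen bound with (almost) sharp dependence conditions. arXiv:1606.01617.

\bibitem{LP} Le Page, E. (1982). Th\'eor\`emes limites pour les produits de matrices al\'eatoires. Lecture Notes in Math. 928, Springer, 258--303.

\bibitem{Os} Osipov, L. V. (1968). On the accuracy of the approximation of the distribution of a sum of independent random variables by the normal distribution. {\it Dokl. Akad. Nauk SSSR} {\bf 178}, 1013--1016.

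\bibitem{Pe24} P\'eneau, A. (2024). Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions. arXiv:2402.05751.

\bibitem{Pe26} P\'eneau, A. (2026). Convergence to stable laws for products of random matrices. arXiv:2601.04863.

\bibitem{XGL1} Xiao, H., Grama, I. and Liu, Q. (2022). Berry-Esseen bound and precise moderate deviations for products of random matrices. {\it J. Eur. Math. Soc.} {\bf 24}, 2691--2750.

\bibitem{XGL2} Xiao, H., Grama, I. and Liu, Q. (2021). Berry-Esseen bounds and moderate deviations for random walks on $GL_d(\R)$. {\it Stochastic Process. Appl.} {\bf 142}, 293--318.

\end{thebibliography}
\end{document}
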